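\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Energy transport in harmonic lattices\\ with arbitrary band crossings and soft modes}
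\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large scale transport of energy in every stable harmonic lattice whose couplings have a finite second moment. The dimension and the number of atoms per cell are arbitrary. Nothing is assumed about the sets where the phonon frequencies vanish or cross, and the initial data need only have bounded energy.

In the continuum limit the energy is carried by wave packets living on affine subspaces of dimension $0,1,\dots,d$. Each subspace moves with constant velocity, and the packet on it solves a system of Dirac or of Klein--Gordon type. The distribution of the packets is an operator-valued measure, which is uniquely determined by a multiscale Wigner transform of the initial data. We also determine exactly which of these measures occur as limits, and for which lattices the energy always moves like a gas of free particles.
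\end{abstract}

\section{Introduction}

In the harmonic approximation the vibrations of a crystal obey
\begin{equation}\label{eq:wave}
\ddot u_t(\gamma)=-\sum_{\gamma'\in\Z^d}\alpha(\gamma-\gamma')u_t(\gamma'),
\qquad u_t(\gamma)\in\R^n .
\end{equation}
The phonon frequencies at wave vector $k$ are the eigenvalues of a matrix $\Omega(k)$, the square root of the symbol of $\alpha$. We observe the energy density at lengths and times of order $1/\ep$ and let $\ep\to0$. Where the frequencies are smooth and of constant multiplicity, energy travels with the group velocity \cite{GMMP,Mielke}. Where a frequency vanishes, or two frequencies meet, there is in general no group velocity. The problem is to describe the energy that concentrates near these singular wave vectors.

Mielke \cite{Mielke} derived a transport equation under a restriction on the rate of this concentration. Harris, Lukkarinen, Teufel and Theil \cite{HLTT} removed the restriction for scalar lattices in three dimensions such that $\Omega^2$ is $C^3$ and has a single, nondegenerate zero. For bounded and tight initial data they found three limit objects: a Wigner measure, an H-measure and a solution of the wave equation. They expected an extension to isolated singular points.

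We solve the problem with no hypothesis on the singular set, for all $d$ and $n$, assuming only that $\Omega^2$ is $C^2$. The limit is a superposition of \emph{packets}. A packet consists of a subspace $V\subset\R^d$, a position $z_t\in V^\perp$, and a vector-valued function $\phi_t\in L^2(V)$. Its energy lies on $z_t+V$ and has density $|\phi_t|^2$ there. The position moves freely, $z_t=z_0+tv$, and with $D=-\I\nabla$ on $V$ we have either
\begin{align}
\I\partial_t\phi&=(B_0+B\cdot D)\phi,\qquad\text{or}\label{eq:dirac}\\
\I\partial_t\phi&=\sqrt{Q(D)}\,\phi .\label{eq:kg}
\end{align}
Here the $B_j$ are Hermitian matrices and $Q$ is a nonnegative matrix polynomial of degree two. They are computed, together with $V$ and $v$, by magnifying $\Omega$. The two measures of \cite{HLTT} describe the packets with $V=\{0\}$, and the wave field is the packet with $V=\R^3$.

Theorem~\ref{th:main} gives the existence, uniqueness and evolution of the limit. Theorem~\ref{th:conv} is its exact converse: it identifies the superpositions that occur. Every system of the form \eqref{eq:dirac} or \eqref{eq:kg} appears in some lattice of finite range. Packets of intermediate dimension are needed already for a scalar lattice with one singular point (Example~\ref{ex:soft}).

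Operator-valued measures which describe concentration on a given submanifold are due to Fermanian Kammerer \cite{FK} and Nier \cite{Nier}; see also \cite{AM}. Two-scale measures have been applied to generic crossings in \cite{FG} and to conical potentials in \cite{FGL}. Closest in form to our result are the effective mass theorems of Chabu, Fermanian Kammerer and Maci\`a \cite{CFM1,CFM2}. The second of these papers treats crossings of two Bloch bands along smooth manifolds, under nondegeneracy conditions. The works \cite{AM,FG,FGL,CFM1,CFM2} allow external potentials or longer time scales, which we do not consider.

Our method does not start from a prescribed singular set. We magnify $\Omega$ around all points of wave vector--frequency space at once, and use the result as the variable of the Wigner transform. The limits of these magnifications are analogues of H\"ormander's localizations at infinity \cite[Section~10.2]{Hor} and of the limit operators of spectral theory \cite{GI}. We obtain the limit measure from a representation of an algebra of observables, as is done in another setting in \cite{FF}. The decomposition of this representation is an instance of Mackey's imprimitivity argument.

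Section~\ref{sec:model} introduces the model and the Wigner transform, and Section~\ref{sec:main} states the results. The proofs follow in Sections~\ref{sec:pf1}--\ref{sec:pf3}. The matrix analysis is collected in the Appendix.

\subsection{Relation with solid state physics}\label{sec:phys}

One usually reduces \eqref{eq:wave} to scalar normal modes by diagonalizing $\Omega(k)$. At a crossing the polarization vectors are in general discontinuous, and the energy densities of the modes no longer add up. This happens in the simplest crystals. In the face-centred cubic lattice the two transverse branches cross along lines which run into $k=0$. The corresponding packets live on moving planes and describe conical refraction (Example~\ref{ex:fcc}). Degenerate zeros of a frequency, or soft modes, lead to \eqref{eq:kg} with a mass term.

The regularity $\Omega^2\in C^2$ holds if $\sum_\gamma|\gamma|^2\|\alpha(\gamma)\|<\infty$. Consider an unpinned scalar lattice of springs, so that $\Omega(k)^2=\sum_\gamma|\alpha(\gamma)|(1-\cos k\cdot\gamma)$. By Fatou's lemma the moment condition is then necessary for a finite speed of sound.

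\section{The microscopic model}\label{sec:model}

Let $\T^d=\R^d/2\pi\Z^d$. All Fourier transforms of fields are unitary; thus $\hat\psi(k)=(2\pi)^{-d/2}\sum_\gamma\E^{-\I k\cdot\gamma}\psi(\gamma)$. Scalar products are antilinear in the first argument. The couplings $\alpha(\gamma)$ are real $n\times n$ matrices, and the lattice is \emph{stable} if $\Lambda(k)=\sum_\gamma\E^{-\I k\cdot\gamma}\alpha(\gamma)$ is Hermitian and nonnegative. Put $\Omega=\sqrt\Lambda$ and $\hat\psi=(\Omega\hat u+\I\,\partial_t\hat u)/\sqrt2$. Then $\|\psi\|^2$ is the total energy, and \eqref{eq:wave} becomes
\begin{equation}\label{eq:evol}
\hat\psi_t(k)=\E^{-\I t\Omega(k)}\hat\psi_0(k).
\end{equation}
As in \cite{HLTT}, we study \eqref{eq:evol} for arbitrary $\psi_0\in\ell_2(\Z^d,\C^n)$, with the energy density
\[
e^\ep[\psi]=\sum_{\gamma\in\Z^d}|\psi(\gamma)|^2\,\delta_{\ep\gamma}.
\]

\begin{defn}\label{def:disp}
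A function $\Omega$ from $\T^d$ to the Hermitian $n\times n$ matrices is a \emph{dispersion matrix} if (i) $\Omega=\sqrt\Lambda$ with $\Lambda\ge0$ of class $C^2$, or (ii) $\Omega$ is of class $C^1$. We call the lattice \emph{analytic} if $\Lambda$ in case (i), or $\Omega$ in case (ii), is real-analytic.
\end{defn}

Lattices with finite-range or exponentially decaying couplings are analytic. Case (ii) covers tight-binding models. It also covers the mechanical energy density of a finite-range network of springs. There $\Lambda=\Gamma^*\Gamma$, where $\Gamma u$ lists the weighted elongations, and $\psi=(\Gamma u,\I\dot u)/\sqrt2$ solves \eqref{eq:evol} with $\Omega=\bigl(\begin{smallmatrix}0&\Gamma\\ \Gamma^*&0\end{smallmatrix}\bigr)$.

Every dispersion matrix is Lipschitz continuous (Lemma~\ref{lem:lip}). We fix $\Omega$, a Lipschitz constant $L$, and a sequence of values $\ep\in(0,1]$ tending to $0$.

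\subsection{Tangents of the dispersion matrix}

\begin{defn}
A \emph{local symbol} is a triple $\xi=(k,E,h)$, where $k\in\T^d$, $E\ne\{0\}$ is a subspace of $\C^n$, and $h$ is an $L$-Lipschitz map from $\R^d$ to the Hermitian operators on $E$. We write $\Pi$ for the orthogonal projection onto $E$. Functions of $h(q)$ are always extended by zero on $E^\perp$. The space $\X$ of local symbols carries the topology of convergence of $k$ and of locally uniform convergence of $r(q)=(h(q)-\I)^{-1}$.
\end{defn}

In this topology eigenvalues can escape to infinity, and then $E$ loses dimensions. By Lemma~\ref{lem:X}, $\X$ is locally compact and separable metrizable, and is exhausted by the compact sets
\[
K_R=\{\xi:\ h(0)\text{ has an eigenvalue in }[-R,R]\}.
\]
The group $\R^{d+1}$ acts continuously on $\X$ by $\tau_{(p,s)}(k,E,h)=(k,E,h(\cdot+p)-s)$. The magnification of $\Omega$ at $\kappa=(k,\omega)\in\T^d\times\R$ is
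\[
\xi^\ep(\kappa)=(k,\C^n,h^\ep_\kappa),\qquad
h^\ep_\kappa(q)=\frac{\Omega(k+\ep q)-\omega}{\ep}.
\]
The symbols $\xi^\ep(\kappa+\ep g)$ and $\tau_g\xi^\ep(\kappa)$ differ only in their first entries, and by at most $\ep|g|$. Hence
\begin{equation}\label{eq:shift}
\xi^\ep(\kappa^\ep)\to\xi,\quad g^\ep\to g\quad\Longrightarrow\quad
\xi^\ep(\kappa^\ep+\ep g^\ep)\to\tau_g\xi .
\end{equation}
A \emph{tangent} is a limit in $\X$ of $\xi^\ep(\kappa^\ep)$ along a subsequence, for some choice of the points $\kappa^\ep$. The set $\Tan$ of tangents is closed and invariant under $\tau$.

\begin{prop}\label{pr:class}
Every tangent has exactly one of the following forms.
\begin{itemize}
\item[\rm(D)] $h(q)=B_0+\sum_{j=1}^dq_jB_j$ with Hermitian $B_j$.
\item[\rm(KG)] $h(q)=\sqrt{Q(q)}-s$, where $s\in\R$ and $Q\ge0$ is a nonconstant matrix polynomial of degree two.
\end{itemize}
\end{prop}

The proof is in the Appendix. A tangent of type (D) is \emph{normal} if $\tr B_0=0$ and $\tr B_0B_j=0$ for $j\ge1$. For this type let $V^\perp$ be the set of $w\in\R^d$ such that $w\cdot B$ is a multiple of the identity, and define $v\in V^\perp$ by $w\cdot B=v\cdot w$ for these $w$. A tangent of type (KG) is \emph{normal} if $s=0$ and $\tr Q$ is minimal at $q=0$. For this type let $V$ be the range of the Hessian of $\tr Q$, and let $v=0$. We split vectors as $p=p'+p''$ with $p'\in V$, $p''\in V^\perp$.

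Let $\Theta$ be the set of normal tangents, and $\Theta_m$ the part where $\dim V=m$. The elements of $\Theta_d$ are called \emph{bulk tangents}. By Lemma~\ref{lem:normal}, every tangent is uniquely of the form $\tau_{(q,s)}\theta$ with $\theta\in\Theta$, $q\in V$, $s\in\R$, and
\begin{equation}\label{eq:stab}
\tau_g\theta=\theta\quad\Longleftrightarrow\quad g=(w,v\cdot w)\text{ with }w\in V^\perp .
\end{equation}
All these objects are Borel functions of the tangent. When convenient, we identify $V$ with $\R^m$ and $V^\perp$ with $\R^{d-m}$ by orthonormal bases which are Borel functions of $\theta\in\Theta_m$.

\subsection{Energy density and the multiscale Wigner transform}

\begin{defn}
A continuous, compactly supported function $a:\R^d\times\X\to\C^{n\times n}$ is an \emph{admissible test function} if $a=\Pi a\Pi$. The Wigner transform of $\psi\in\ell_2$ is
\begin{equation}\label{eq:W}
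\mean{a,W^\ep[\psi]}=\int_{\R^d}\!\dd p\int_{\T^d}\!\dd k\int_\R\frac{\dd\omega}{\ep}\,
\bigl\langle\hat\psi(k+\ep\tfrac p2),\,a(p,\xi^\ep(k,\omega))\,\hat\psi(k-\ep\tfrac p2)\bigr\rangle .
\end{equation}
\end{defn}

The variable $p$ is dual to the macroscopic position. For each $k$, the set of $\omega$ with $\xi^\ep(k,\omega)\in K_R$ has measure at most $2nR\ep$. If $a$ is supported in $\R^d\times K_R$, admissible or not, we therefore have
\begin{equation}\label{eq:bound}
|\mean{a,W^\ep[\psi]}|\le2nR\,\|\psi\|^2\int\dd p\,\sup_\xi\|a(p,\xi)\| .
\end{equation}
By separability, convergence for a bounded sequence of fields need only be checked on a fixed countable set of test functions.

To recover the energy density, take $\chi\in C_c(\R)$ with $\chi\ge0$ and $\int\chi=1$, and let $f(x)=\int\dd p\,\E^{\I p\cdot x}\tilde f(p)$ with $\tilde f\in C_c(\R^d)$. Since $\int\dd s\,\chi(h(q)-s)=\Pi$,
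\begin{equation}\label{eq:af}
a_f(p,\xi)=\tilde f(p)\chi(h(0))\quad\text{satisfies}\quad
\mean{a_f,W^\ep[\psi]}=\int f\,\dd e^\ep[\psi].
\end{equation}

\section{Main results}\label{sec:main}

Let $Z=\{(\theta,z):\theta\in\Theta,\ z\in V^\perp\}$. For $(\theta,z)\in Z$ we define an operator $\Op_{\theta,z}(a)$ on $L^2(V,E)$ by
\begin{equation}\label{eq:op}
\mean{\phi,\Op_{\theta,z}(a)\phi}=\int_{\R^d}\!\dd p\int_V\!\dd q\int_\R\!\dd s\;\E^{\I p\cdot z}
\bigl\langle\hat\phi(q+\tfrac{p'}2),\,a(p,\tau_{(q,s)}\theta)\,\hat\phi(q-\tfrac{p'}2)\bigr\rangle .
\end{equation}
The integral converges absolutely and obeys the bound \eqref{eq:bound}. If $V=\{0\}$, then $L^2(V,E)=E$.

\begin{defn}
A \emph{macroscopic state} $M=\rho\mu$ consists of a finite positive Borel measure $\mu$ on $Z$ and a measurable family of nonnegative operators $\rho(\theta,z)$ of trace one on $L^2(V,E)$, defined $\mu$-almost everywhere. We put
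\[
\mean{a,W[M]}=\int_Z\dd\mu\,\tr\bigl(\Op_{\theta,z}(a)\rho(\theta,z)\bigr).
\]
\end{defn}

\begin{thm}\label{th:main}
Let $\Omega$ be a dispersion matrix, let $\psi_0^\ep$ be bounded in $\ell_2(\Z^d,\C^n)$, and define $\psi^\ep_t$ by \eqref{eq:evol}. There are a subsequence and a macroscopic state $M_0=\rho_0\mu_0$ such that, for all admissible $a$ and all $t\in\R$,
\begin{equation}\label{eq:lim}
\lim_{\ep\to0}\mean{a,W^\ep[\psi^\ep_{t/\ep}]}=\mean{a,W[M_t]} .
\end{equation}
Here $\mu_t$ is the image of $\mu_0$ under $(\theta,z)\mapsto(\theta,z+tv)$, and for $\theta=(k,E,h)$
\begin{equation}\label{eq:flow}
\rho_t(\theta,z+tv)=\E^{-\I th(D)}\rho_0(\theta,z)\,\E^{\I th(D)}\qquad\text{on }L^2(V,E).
\end{equation}
Any subsequence along which the left side of \eqref{eq:lim} converges at $t=0$ can be used, and the limit at $t=0$ determines $M_0$ uniquely.

For every $t$ the energy densities $e^\ep[\psi^\ep_{t/\ep}]$ converge vaguely to the measure $e_t$ given by
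\begin{equation}\label{eq:et}
\int f\,\dd e_t=\int_Z\dd\mu_t\,\tr\bigl(f(z+\cdot)\,\rho_t(\theta,z)\bigr),\qquad f\in C_0(\R^d).
\end{equation}
Its total mass is $\mu_0(Z)$. The energy equality $\mu_0(Z)=\lim\|\psi_0^\ep\|^2$ holds if and only if the measures $e^\ep[\psi_0^\ep]$ are tight along the subsequence.
\end{thm}

The converse involves one constraint, which generalizes the fact that the long waves in \cite{HLTT} are described by a single function. Call sequences $\kappa^\ep_1,\dots,\kappa^\ep_J$ \emph{separated} if $|\kappa_i^\ep-\kappa_j^\ep|/\ep\to\infty$ for $i\ne j$. The \emph{multiplicity} $N(\theta)\in\{1,2,\dots,\infty\}$ is the supremum of the numbers $J$ for which, along a subsequence, there are $J$ separated sequences with $\xi^\ep(\kappa_j^\ep)\to\theta$. The sequence of values $\ep$ is \emph{regular} if, for all $\theta$ and all finite $J\le N(\theta)$, this can be achieved along the whole sequence.

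Every sequence has a regular subsequence. Indeed, every sequence of subsets of a separable metric space has a subsequence which converges in the sense of Kuratowski \cite[\S29]{Kur}. Apply this, with a diagonal argument in $J$, to the sets of all points
\[
\bigl(\xi^\ep(\kappa_1),\dots,\xi^\ep(\kappa_J),\ \min_{i\ne j}|\kappa_i-\kappa_j|/\ep\bigr)\in\X^J\times[0,\infty].
\]
For a bulk tangent we write $M\{\theta\}=\mu(\{(\theta,0)\})\rho(\theta,0)$.

\begin{thm}\label{th:conv}
Let the sequence of values $\ep$ be regular, and let $M$ be a macroscopic state. There is a bounded sequence $\psi^\ep$ with $W^\ep[\psi^\ep]\to W[M]$ if and only if
\begin{equation}\label{eq:rank}
\operatorname{rank}M\{\theta\}\le N(\theta)\qquad\text{for every bulk tangent }\theta .
\end{equation}
In that case $\psi^\ep$ can be chosen with tight energy densities.
\end{thm}

For analytic lattices the constraint is explicit. Let $\kappa_*=(k_*,\omega_*)$ be such that $E=\ker(\Omega(k_*)-\omega_*)\ne\{0\}$. We show in the Appendix that $\xi^\ep(\kappa_*)$ converges to a normal tangent $(k_*,E,h)$, the \emph{cone} at $\kappa_*$. In case (ii) of Definition~\ref{def:disp} it is $h(q)=\Pi\,(q\cdot\nabla\Omega)\,\Pi$. In case (i), with $\Lambda_q=q\cdot\nabla\Lambda$ and all matrices evaluated at $k_*$,
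\begin{equation}\label{eq:cone}
h(q)=\begin{cases}
\Pi\Lambda_q\Pi/(2\omega_*),&\omega_*>0,\\[1mm]
\bigl[\Pi\bigl(\tfrac12(q\cdot\nabla)^2\Lambda-\Lambda_q\Lambda^{-1}\Lambda_q\bigr)\Pi\bigr]^{1/2},&\omega_*=0 .
\end{cases}
\end{equation}
Here $\Lambda^{-1}$ is the inverse on $E^\perp$, extended by zero.

\begin{prop}\label{pr:an}
For an analytic lattice every sequence $\ep\to0$ is regular, and $\Theta$ does not depend on the sequence. There are finitely many bulk tangents. Each of them is a cone and has multiplicity one.
\end{prop}

Thus for an analytic lattice the limits are exactly the macroscopic states whose bulk part consists of one wave function $\phi$ for each of finitely many cones. The proof of Theorem~\ref{th:conv} shows that $\hat\phi$ is a weak limit point of $\ep^{d/2}\Pi\hat\psi^\ep(k_*+\ep q)$.

We say that $(e_t)$ is \emph{kinetic} if there is a finite positive measure on pairs $(x,w)\in\R^d\times\R^d$, with $w$ confined to a bounded set, whose image under $(x,w)\mapsto x+tw$ is $e_t$ for all $t$.

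\begin{cor}\label{cor:kin}
Along a regular sequence, all limiting energy densities are kinetic if and only if every tangent is of type {\rm(D)} with commuting $B_0,\dots,B_d$.
\end{cor}

\begin{example}[One acoustic mode]
Let $n=1$, and let $\Lambda\in C^2$ vanish only at $0$, with $A=\frac12\nabla^2\Lambda(0)>0$. Put $\omega_0(q)=\sqrt{q\cdot Aq}$. The proof of Proposition~\ref{pr:class} gives three kinds of normal tangents. If $k^\ep\to k\ne0$, then $h(q)=\nabla\Omega(k)\cdot q$. If $k^\ep\to0$, $|k^\ep|/\ep\to\infty$ and $k^\ep/|k^\ep|\to w$, then $h(q)=\nabla\omega_0(w)\cdot q$, and this determines $w$. If $k^\ep=O(\ep)$, we get the cone $h=\omega_0$, which therefore has multiplicity one. So a limit state consists of a measure on $\R^d\times(\T^d\setminus\{0\})$, a measure on $\R^d\times S^{d-1}$ and one function in $L^2(\R^d)$. Up to factors $2\pi$, these are the objects and evolution laws of \cite{HLTT}.
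\end{example}

\begin{example}[An isolated soft mode]\label{ex:soft}
Let $n=1$, $d=3$ and
\[
\Lambda(k)=4\sin^2(k_1/2)+4\sin^2(k_2/2)+16\sin^4(k_3/2).
\]
Then $\Omega$ is singular only at $0$. For $c>0$ the points $k^\ep=(0,0,\sqrt{c\ep})$, $\omega^\ep=0$ give the tangent $h(q)=(q_1^2+q_2^2+c^2)^{1/2}$, with $\dim V=2$. Take $\hat\psi_0^\ep(k^\ep+\ep q)=\ep^{-3/2}\hat\phi(q)$, where $0\ne\hat\phi\in C_c^\infty(\{q_1>0\})$. The three objects of \cite{HLTT} do not depend on $c$: the Wigner measure away from $0$ and the weak limit vanish, and the H-measure is $|\phi|^2\dd x\otimes\delta_{(0,0,1)}$. But $e_t=|\E^{-\I th(D)}\phi|^2\dd x$. Its first moment in $x_1$ grows at the rate $\int\dd q\,|\hat\phi|^2q_1/h(q)$, which depends on $c$. Hence those three objects do not determine the transport. Data at such intermediate scales are also used in \cite{CFM1}.
\end{example}

\begin{example}[Face-centred cubic lattice]\label{ex:fcc}
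Nearest neighbour springs give, on the two such lattices which make up $\Z^3$, the entries $\Lambda_{11}=2-\cos k_1(\cos k_2+\cos k_3)$ and $\Lambda_{12}=\sin k_1\sin k_2$. The others follow by permuting indices. At $k=(\vartheta,\vartheta,\vartheta)$ with $0<\vartheta<\pi/2$, the frequency $\sin\vartheta$ has the eigenspace $E=(1,1,1)^\perp$. Formula \eqref{eq:cone} gives
\[
h(q)=\tfrac12\cos\vartheta\,\bigl(q_1+q_2+q_3-\Pi\operatorname{diag}(q)\Pi\bigr).
\]
This is a massless Dirac operator on the plane $V=(1,1,1)^\perp$, which moves with velocity $\frac13\cos\vartheta\,(1,1,1)$. Since $\Tan$ is closed, the limit $\vartheta\to0$ is a tangent too. So geometric optics can fail even at wavelengths strictly between the lattice scale and the macroscopic scale.
\end{example}

\begin{example}[All systems occur]
Let $h$ be any symbol on $\R^m$ of the form (D), or (KG) with $s=0$. Put $P(q,\sigma)=\sigma B_0+q\cdot B$ in the first case, and let $P$ be the polynomial $\sigma^2Q(q/\sigma)$ in the second. On $\T^{m+1}$ let $c(k)=(-\cos k_1,\dots,-\cos k_m,\cos^2k_{m+1})$ and
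\[
P^\sharp(k)=\tfrac12(1+\sin k_1)P(c(k))+\tfrac12(1-\sin k_1)\overline{P(c(k))}.
\]
Take $\Lambda=(\omega_*+P^\sharp)^2$ with $\omega_*$ large in the first case, and $\Lambda=P^\sharp$, $\omega_*=0$ in the second. Then $\Lambda$ is a nonnegative trigonometric polynomial with $\Lambda(-k)=\overline{\Lambda(k)}$, so it comes from a stable real lattice of finite range. For $k^\ep=(\frac\pi2,\dots,\frac\pi2,\frac\pi2+\sqrt\ep)$ we have $c(k^\ep+\ep q)/\ep\to(q_1,\dots,q_m,1)$. The tangent at $(k^\ep,\omega_*)$ is therefore $h(q_1,\dots,q_m)$.
\end{example}

Finally, $C^2$ cannot be replaced by $C^{1,1}$ in Proposition~\ref{pr:class}. If $\Lambda(k)=k^2(2+\sin\log|k|)$ near $0\in\T^1$ and $\ep=\E^{-2\pi j}$, then $|q|(2+\sin\log|q|)^{1/2}$ is a tangent.

\section{Proof of Theorem \ref{th:main}}\label{sec:pf1}

Fix $\chi_l\in C_c(\R)$ with $0\le\chi_l\uparrow1$ and $\chi_l=1$ on $[-l,l]$. For admissible $a$,
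\begin{equation}\label{eq:dini}
\chi_l(h(\tfrac p2))\,a(p,\xi)\,\chi_l(h(-\tfrac p2))\to a(p,\xi)\qquad\text{uniformly}.
\end{equation}
Indeed, $\|(1-\chi_l(h(\frac p2)))a\|$ is continuous by Lemma~\ref{lem:X}, has compact support, and decreases pointwise to zero because $a=\Pi a$. Dini's theorem applies, and the right factor is handled in the same way.

\subsection*{Reduction to the initial time}

By \eqref{eq:evol} we have the exact identity
\begin{equation}\label{eq:at}
\mean{a,W^\ep[\psi^\ep_{t/\ep}]}=\mean{a_t,W^\ep[\psi_0^\ep]},\qquad
a_t(p,\xi)=\E^{\I th(p/2)}a(p,\xi)\,\E^{-\I th(-p/2)} .
\end{equation}
The function $a_t$ is admissible. Its continuity follows from \eqref{eq:dini} and Lemma~\ref{lem:X}, since $\E^{\pm\I t\lambda}\chi_l(\lambda)$ belongs to $C_0(\R)$.

Let $\theta=(k,E,h)$ be normal. By \eqref{eq:stab}, $h(q\pm\frac p2)=h(q\pm\frac{p'}2)\pm\frac12v\cdot p$. Inserting this in \eqref{eq:op} gives
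\[
\Op_{\theta,z}(a_t)=\E^{\I th(D)}\Op_{\theta,z+tv}(a)\,\E^{-\I th(D)} .
\]
Thus $\mean{a_t,W[M_0]}=\mean{a,W[M_t]}$, and it suffices to prove \eqref{eq:lim} at $t=0$. We drop the index $0$. By \eqref{eq:bound} we can pass to a subsequence along which $\mean{a,W^\ep[\psi^\ep]}$ converges for all admissible $a$. To identify the limit we may pass to further subsequences.

\subsection*{Reduction to tight data}

We may assume that $e^\ep[\psi^\ep]$ converges vaguely to a measure $e$. Choose $R_\ep\to\infty$ so slowly that the restriction $\psi^\ep_{\rm in}$ of $\psi^\ep$ to $|\ep\gamma|\le R_\ep$ satisfies $\|\psi_{\rm in}^\ep\|^2\to e(\R^d)$. The energy densities of $\psi^\ep_{\rm in}$ are then tight. We claim that $W^\ep[\psi^\ep]-W^\ep[\psi^\ep_{\rm in}]\to0$.

By \eqref{eq:bound} and a partition of unity in $p$, it suffices to test with $a=\tilde f(p)b(\xi)$, where $b\in C_c(\X,\C^{n\times n})$. Then \eqref{eq:W} is the quadratic form of
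\[
\int\dd p\,\tilde f(p)\,\E^{\I\ep p\cdot\gamma/2}\beta^\ep\,\E^{\I\ep p\cdot\gamma/2},
\]
where $\beta^\ep$ is the Fourier multiplier $\beta^\ep(k)=\ep^{-1}\int\dd\omega\,b(\xi^\ep(k,\omega))$. This operator has norm at most $\|\tilde f\|_1\|\beta^\ep\|_\infty$. Its kernel is $f(\ep(\gamma+\gamma')/2)$ times the kernel of $\beta^\ep$.

The functions $\beta^\ep$ are uniformly bounded, and $\beta^\ep(k+\ep p)-\beta^\ep(k)\to0$ as $p\to0$, uniformly in $k$ and $\ep$. Hence their Fej\'er means of order $\lceil C/\ep\rceil$ approximate them as $C\to\infty$, uniformly in $k$ and $\ep$. We can also approximate $\tilde f$ in $L^1$ so that $f$ has compact support. After these two changes the kernel vanishes unless $\ep\gamma$ and $\ep\gamma'$ lie in a fixed ball. Such an operator does not distinguish $\psi^\ep$ from $\psi^\ep_{\rm in}$ for small $\ep$, and the claim follows.

We may therefore assume tightness. It implies
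\begin{equation}\label{eq:equi}
\lim_{p\to0}\sup_\ep\|\hat\psi^\ep(\cdot+\ep p)-\hat\psi^\ep\|=0 .
\end{equation}

\subsection*{The limiting Hilbert space}

Fix a free ultrafilter on the sequence of values $\ep$. Consider the bounded sequences $F^\ep\in L^2(\T^d\times\R,\dd k\,\dd\omega/\ep)$ of scalar functions, with the limit of their scalar products along the ultrafilter. Dividing out null sequences and completing, we obtain a Hilbert space. We write $[F^\ep]$ for the class of a sequence. For $c\in C_0(\X)$ and $g\in\R^{d+1}$ put
\[
\pi(c)[F^\ep]=[c(\xi^\ep)F^\ep],\qquad T_g[F^\ep]=[F^\ep(\cdot+\ep g)] .
\]
Then $\pi$ is a $*$-representation and $T$ is a unitary group. Since $c$ is uniformly continuous in its first entry,
\begin{equation}\label{eq:cov}
T_g\pi(c)T_g^{-1}=\pi(c\circ\tau_g).
\end{equation}
For $b\in C_c(\X)$, $p\in\R^d$ and each component $\hat\psi_j^\ep$ of $\hat\psi^\ep$, define
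\[
\Psi_j(b,p)=\bigl[b(\xi^\ep(k,\omega))\,\hat\psi_j^\ep(k+\ep p)\bigr].
\]
These sequences are bounded, by the estimate used for \eqref{eq:bound}. We have
\begin{equation}\label{eq:Psi}
\pi(c)\Psi_j(b,p)=\Psi_j(cb,p),\qquad
T_{(q,s)}\Psi_j(b,p)=\Psi_j(b\circ\tau_{(q,s)},p+q).
\end{equation}
Let $\Hil$ be the closed span of all $\Psi_j(b,p)$. It is invariant under $\pi$ and $T$, and $\pi$ is nondegenerate on it. By \eqref{eq:equi}, $\Hil$ is separable and $T$ is strongly continuous on $\Hil$. Thus $T_g=\E^{-\I g\cdot X}$ with commuting self-adjoint operators $X_1,\dots,X_{d+1}$.

The representation $\pi$ is given by a projection-valued measure on $\X$, and \eqref{eq:cov} extends to bounded Borel functions. This measure is carried by $\Tan$. Indeed, if $c$ has compact support disjoint from $\Tan$, then $c\circ\xi^\ep=0$ for small $\ep$.

\subsection*{Decomposition into packets}

Write each tangent as $\tau_{(q,s)}\theta$. Through $\pi$, the coordinates $\theta$, $q$, $s$ become commuting observables on $\Hil$. Since $\theta$ is constant on orbits, its spectral projections commute with $T$. For a Borel map $g:\Theta\to\R^{d+1}$ we can therefore define $T[g]=\E^{-\I g(\theta)\cdot X}$ by joint functional calculus. Then
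\begin{equation}\label{eq:cov2}
T[g]\,\pi(c)\,T[g]^{-1}=\pi\bigl(\xi\mapsto c(\tau_{g(\theta(\xi))}\xi)\bigr).
\end{equation}
For simple functions $g$ this is \eqref{eq:cov}. For general $g$ and $c\in C_0(\X)$ it follows by pointwise approximation of $g$, since both sides converge strongly. It then extends to bounded Borel $c$.

Let $\Hil_m$ be the subspace where $\theta\in\Theta_m$, and identify $V=\R^m$, $V^\perp=\R^{d-m}$. On $\Hil_m$ we have two commuting, strongly continuous unitary groups
\[
U_y=T[y],\quad y\in V\times\R,\qquad\qquad U'_w=T[(w,v\cdot w)],\quad w\in V^\perp .
\]
By \eqref{eq:cov2}, conjugation with $U_y$ adds $y$ to the observables $(q,s)$. These are the Weyl relations. The Stone--von Neumann theorem \cite[Chapter~1]{Fol} gives
\[
\Hil_m\cong L^2(\R^{m+1})\otimes\mathcal K_m ,
\]
where $(q,s)$ acts by multiplication on the first factor, and $U_y$ by $F\mapsto F(\cdot+y)$. Every bounded operator commuting with both acts on $\mathcal K_m$ alone.

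This applies to the spectral projections of $\theta$. By \eqref{eq:stab} and \eqref{eq:cov2} it also applies to $U'_w$, which we write as $\E^{-\I w\cdot z}$. We diagonalize the commuting observables $\theta$ and $z$ on $\mathcal K_m$ and sum over $m$. In this way $\Hil$ becomes the space of square integrable functions $F(q,s,\zeta)$, where $\zeta=(\theta,z,l)\in Z\times\mathbb N$, $q\in V$ and $s\in\R$, with respect to a $\sigma$-finite measure $\dd q\,\dd s\,\dd\nu(\zeta)$. The index $l$ counts spectral multiplicity. The operator $\pi(c)$ is multiplication by $c(\tau_{(q,s)}\theta)$. Split $(p,\sigma)=(p',\sigma-v\cdot p)+(p'',v\cdot p)$, and approximate the coordinates of the two parts by simple functions of $\theta$. This gives
\begin{equation}\label{eq:T}
(T_{(p,\sigma)}F)(q,s,\zeta)=\E^{-\I p\cdot z}F(q+p',\,s+\sigma-v\cdot p,\,\zeta).
\end{equation}

By \eqref{eq:Psi}, $\pi(c)\Psi_j(b,0)=\pi(b)\Psi_j(c,0)$ for $b,c\in C_c(\X)$. Taking functions $c$ equal to one on larger and larger compact sets, we find a measurable function $\Phi_j$ such that $\Psi_j(b,0)=b(\tau_{(q,s)}\theta)\Phi_j$ for all $b$. The second identity of \eqref{eq:Psi}, for translations $(0,\sigma)$, shows that $\Phi_j(q,s+\sigma,\zeta)=\Phi_j(q,s,\zeta)$ almost everywhere for each $\sigma$. By Fubini's theorem $\Phi_j$ can be taken independent of $s$. The same identity for translations $(p,0)$, together with \eqref{eq:T}, now yields
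\begin{equation}\label{eq:Psirep}
\Psi_j(b,p)=b(\tau_{(q,s)}\theta)\,\E^{-\I p\cdot z}\,\Phi_j(q+p',\zeta).
\end{equation}
Put $\Phi=(\Phi_1,\dots,\Phi_n)$ and $\hat\phi_\zeta=\Pi\Phi(\cdot,\zeta)$.

Let $a$ be admissible, and let $I^\ep(p)$ be the integral over $(k,\omega)$ in \eqref{eq:W}. Choose a real $b\in C_c(\X)$ with $ba=a$. Along the ultrafilter $I^\ep(p)$ tends to
\begin{multline}\label{eq:Ip}
\sum_{i,j}\bigl\langle\Psi_i(b,\tfrac p2),\Psi_j(a_{ij}(p,\cdot),-\tfrac p2)\bigr\rangle\\
=\int\dd\nu\,\dd q\,\dd s\;\E^{\I p\cdot z}
\bigl\langle\hat\phi_\zeta(q+\tfrac{p'}2),a(p,\tau_{(q,s)}\theta)\hat\phi_\zeta(q-\tfrac{p'}2)\bigr\rangle ,
\end{multline}
where we used \eqref{eq:Psirep} and $a=\Pi a\Pi$. For $p=0$ and $a=a_f$ with $\tilde f(0)=1$, this says that $\int\dd\nu\,\|\phi_\zeta\|^2$ is the limit of $\|\psi^\ep\|^2$ along the ultrafilter, and hence finite. Therefore
\[
M=\sum_l\proj{\phi_{(\theta,z,l)}}\;\nu(\dd\theta\,\dd z\times\{l\})
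\]
is a macroscopic state. The functions $I^\ep$ are uniformly bounded and supported in a fixed compact set, and they are equicontinuous by \eqref{eq:equi}. Their convergence along the ultrafilter is thus uniform. Integrating \eqref{eq:Ip} over $p$ gives $\lim\mean{a,W^\ep[\psi^\ep]}=\mean{a,W[M]}$.

\subsection*{Uniqueness}

Formula \eqref{eq:op} makes sense for all bounded Borel functions $a$ with compact support, and it depends only on $\Pi a\Pi$. Thus $W[M]$ is a matrix-valued Radon measure on $\R^d\times\X$. If $a$ is continuous, the admissible functions $\chi_l(h(0))a\chi_l(h(0))$ converge boundedly and pointwise to $\Pi a\Pi$. So on any open set this measure is determined by the admissible functions supported there.

Let $\mathcal B\subset\Theta_m$ be a Borel set which is relatively compact in $\X$. Take $\tilde f\in C_c(\R^{d-m})$, $F_1,F_2\in C_c(\R^m,\C^n)$, and $\chi$ as in \eqref{eq:af}. Put $a=0$ outside the orbits of the points of $\mathcal B$, and
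\[
a(p,\tau_{(q,s)}\theta)=\tilde f(p'')\,\chi(s)\,F_1(q+\tfrac{p'}2)\,F_2(q-\tfrac{p'}2)^*,\qquad\theta\in\mathcal B,\ q\in V .
\]
With $\check F_i$ the inverse Fourier transforms, we obtain
\begin{equation}\label{eq:uniq}
\mean{a,W[M]}=\int_{\theta\in\mathcal B}\dd\mu\,f(z)\,\mean{\check F_2,\rho(\theta,z)\check F_1}.
\end{equation}
These numbers determine $M$.

\subsection*{Energy density and energy equality}

By \eqref{eq:op}, $\Op_{\theta,z}(a_f)$ is multiplication by $f(z+\cdot)$. Hence \eqref{eq:af} and \eqref{eq:lim} give \eqref{eq:et} for a dense set of $f\in C_0(\R^d)$, and so for all $f$. The mass of $e_t$ is $\mu_t(Z)=\mu_0(Z)$. A bounded, vaguely convergent sequence of positive measures is tight exactly when its masses converge to the mass of the limit. This completes the proof. \qed

\section{Proof of Theorem \ref{th:conv}}\label{sec:pf2}

\subsection*{Necessity}

Let $W^\ep[\psi^\ep]\to W[M]$, and let $\theta$ be a bulk tangent with $N=N(\theta)<\infty$. Choose separated sequences $\kappa_j^\ep=(k_j^\ep,\omega_j^\ep)$, $1\le j\le N$, with $\xi^\ep(\kappa_j^\ep)\to\theta$. Along a subsequence the functions $\ep^{d/2}\hat\psi^\ep(k_j^\ep+\ep q)$, restricted to $|q|_\infty\le\pi/\ep$, converge weakly in $L^2(\R^d)$. Let $\hat\phi_j$ be the images of the limits under $\Pi$. Let $M'$ be the state $\sum_j\proj{\phi_j}$ placed at $(\theta,0)$.

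Each point $\tau_g\theta$ has an open neighbourhood $\mathcal O$ and a constant $C$ such that, for small $\ep$,
\[
\xi^\ep(\kappa)\in\mathcal O\quad\Longrightarrow\quad\min_j|\kappa-\kappa_j^\ep|\le C\ep .
\]
Otherwise, along a subsequence, there would be points $\kappa^\ep$ separated from all $\kappa_j^\ep$ with $\xi^\ep(\kappa^\ep)\to\tau_g\theta$. By \eqref{eq:shift}, the additional sequence $\kappa^\ep-\ep g$ would contradict the definition of $N$.

Let $a$ be admissible and supported in $\R^d\times\mathcal O$. Then \eqref{eq:W} is a sum of $N$ integrals over the disjoint sets $\kappa=\kappa_j^\ep+\ep(q,s)$, $|(q,s)|\le C$. Each is a quadratic form in $\ep^{d/2}\hat\psi^\ep(k_j^\ep+\ep\,\cdot)$. Its kernel is supported in a fixed compact set and converges uniformly by \eqref{eq:shift}, hence in Hilbert--Schmidt norm. Weak convergence therefore suffices to pass to the limit. Since $C$ may be increased at will, the limit is $\mean{a,W[M']}$.

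It follows that the measures $W[M]$ and $W[M']$ agree over the orbit of $\theta$. Now \eqref{eq:uniq} with $\mathcal B=\{\theta\}$ gives $M\{\theta\}=\sum_{j\le N}\proj{\phi_j}$, which proves \eqref{eq:rank}.

\subsection*{Sufficiency}

Call a pair $(W,c)$ \emph{attainable} if there are fields with $W^\ep[\psi^\ep]\to W$ and $\|\psi^\ep\|^2\to c$ along the whole sequence. By \eqref{eq:bound} and a diagonal argument on a countable set of test functions, limits of sequences of attainable pairs are attainable. We show that $(W[M],\mu(Z))$ is attainable. Tightness then follows from Theorem~\ref{th:main}.

If $\theta$ is not a bulk tangent, then $N(\theta)=\infty$. To see this, take $g\ne0$ with $\tau_g\theta=\theta$, and $\kappa^\ep$ with $\xi^\ep(\kappa^\ep)\to\theta$. By \eqref{eq:shift} we can use the sequences $\kappa^\ep+j\ep l_\ep g$, $1\le j\le J$, where $l_\ep\to\infty$ sufficiently slowly.

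\emph{Step 1: separated wave packets.} Let $\theta_1,\dots,\theta_J$ be a list of normal tangents, $\theta_j=(k_j,E_j,h_j)$, in which each $\theta$ occurs at most $N(\theta)$ times. There are separated sequences with $\xi^\ep(\kappa_j^\ep)\to\theta_j$. For equal tangents this is regularity. For different ones separation is automatic by \eqref{eq:shift}, because they lie on different orbits.

Let $F_j\in C_c(\R^d,E_j)$. Choose $l$ so large that $\chi_l(h_j(q))F_j(q)=F_j(q)$ for all $j$ and $q$. Put
\[
\psi^\ep=\sum_j\psi^{\ep,j},\qquad
\hat\psi^{\ep,j}(k_j^\ep+\ep q)=\ep^{-d/2}\chi_l\bigl(h^\ep_{\kappa_j^\ep}(q)\bigr)F_j(q),\qquad|q|_\infty\le\pi/\ep .
\]
The functions $\chi_l(h^\ep_{\kappa^\ep_j})F_j$ converge uniformly to $F_j$. The field $\psi^{\ep,j}$ contains only wave vectors and frequencies within $O(\ep)$ of $\kappa_j^\ep$. These fields are therefore orthogonal for small $\ep$, and $\|\psi^\ep\|^2\to\sum_j\|F_j\|^2$.

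By \eqref{eq:bound} it suffices to test with functions of the form on the left of \eqref{eq:dini}. For these, the term of \eqref{eq:W} which pairs $\psi^{\ep,i}$ with $\psi^{\ep,j}$ has zero integrand unless $\kappa$ is within $O(\ep)$ of both $\kappa_i^\ep$ and $\kappa_j^\ep$. The mixed terms thus vanish for small $\ep$. In the others we substitute $\kappa=\kappa_j^\ep+\ep(q,s)$ and use \eqref{eq:shift}. The result is
\begin{equation}\label{eq:step1}
\mean{a,W^\ep[\psi^\ep]}\to\sum_j\int_{\R^d}\!\dd p\int_{\R^d}\!\dd q\int_\R\!\dd s\,
\bigl\langle F_j(q+\tfrac p2),a(p,\tau_{(q,s)}\theta_j)F_j(q-\tfrac p2)\bigr\rangle .
\end{equation}

\emph{Step 2: concentration on affine subspaces.} Let $z_j\in V_j^\perp$ and $\hat\phi_j\in C_c(V_j,E_j)$. Choose $\eta_j\in C_c(V_j^\perp)$ of $L^2$-norm one, and take
\[
F_j(q)=\hat\phi_j(q')\,\delta^{(\dim V_j^\perp)/2}\,\eta_j(\delta q'')\,\E^{-\I q\cdot z_j}.
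\]
By \eqref{eq:stab}, $\tau_{(q,s)}\theta_j=\tau_{(q',s-v_j\cdot q)}\theta_j$. After a shift of $s$, the integral over $q''$ in \eqref{eq:step1} gives the factor
\[
\E^{\I p\cdot z_j}\int\dd w\,\overline{\eta_j(w+\delta p''/2)}\,\eta_j(w-\delta p''/2),
\]
which tends boundedly to $\E^{\I p\cdot z_j}$ as $\delta\to0$. So the state $\sum_j\proj{\phi_j}\,\delta_{(\theta_j,z_j)}$ is attainable with its mass. By density this holds for all $\phi_j\in L^2(V_j,E_j)$.

\emph{Step 3: general states.} Write $M=M^1+M^2$, where $M^1$ is the countable sum of the atoms at bulk tangents. By \eqref{eq:rank}, truncating the spectral decompositions of these atoms approximates $M^1$ by finite sums of the kind treated in Step 2.

Let $c$ be the mass of $M^2$; we may assume $c>0$. Using $\rho=\sum_i\proj{\rho^{1/2}u_i}$ for an orthonormal basis $(u_i)$ of $L^2(\R^m,\C^n)$, we write $M^2/c$ as the expectation of $\proj\phi\,\delta_{(\theta,z)}$ for a random triple $(\theta,z,\phi)$ with $\|\phi\|=1$. Take independent copies. Almost surely no bulk tangent is drawn twice, and no atom of $M^1$ is drawn. By the strong law of large numbers, almost surely
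\[
\frac cJ\sum_{j=1}^J\mean{\phi_j,\Op_{\theta_j,z_j}(a)\phi_j}\to\mean{a,W[M^2]}
\]
for our countable set of test functions, and hence for all of them. Adding these sums to the truncations of $M^1$, we approximate $(W[M],\mu(Z))$ by attainable pairs. \qed

\section{Proofs of Proposition \ref{pr:an} and Corollary \ref{cor:kin}}\label{sec:pf3}

\begin{proof}[Proof of Proposition \ref{pr:an}]
We use the following facts \cite{BM,DM}. A bounded set defined by a first order formula from polynomials and analytic functions on compact boxes is subanalytic. A bounded subanalytic set has finitely many isolated points. Each point of its closure is the value at $u=0$ of an analytic arc which lies in the set for small $u>0$. The use of such arcs follows H\"ormander's treatment of localizations of polynomials \cite[Section~10.2]{Hor}.

Let $\xi^{\ep_j}(\kappa_j)\to\theta=(k_*,E,h)$ with $\theta$ normal, for some sequence $\ep_j\to0$. Denote the resolvents of $h^\ep_\kappa$ and $h$ by $r^\ep_\kappa$ and $r$. Since $(\Omega(k_j)-\omega_j)r^{\ep_j}_{\kappa_j}(0)=O(\ep_j)$, the points $\kappa_j$ converge to the unique $\kappa_*=(k_*,\omega_*)$ with $E\subset\ker(\Omega(k_*)-\omega_*)$. The function $r$ is semialgebraic by Proposition~\ref{pr:class}. Therefore the set of $(\delta,\ep,\kappa)$ with
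\begin{equation}\label{eq:set}
0<\ep\le\delta\le1,\qquad|\kappa-\kappa_*|\le\delta,\qquad
\|r^\ep_\kappa(q)-r(q)\|\le\delta\ \text{ for all }|q|\le1/\delta
\end{equation}
is subanalytic. It has $(0,0,\kappa_*)$ in its closure. Choose an arc and parametrize it by $\ep$. We obtain a convergent Puiseux series $\kappa(\ep)$ such that $\xi^\ep(\kappa(\ep))\to\theta$ as the continuous parameter $\ep$ tends to $0$. So $\theta$ is a limit along every sequence.

Suppose that $|\kappa_j-\kappa_*|/\ep_j$ is unbounded. Then we can add the condition $\ep\le\delta|\kappa-\kappa_*|$ to \eqref{eq:set}. The series then begins with $\kappa(\ep)=\kappa_*+\ep^\beta g+\dots$, where $0<\beta<1$ and $g\ne0$. Put $\ep'=\ep+\ep^{2-\beta}/\beta$. Then $\ep'/\ep\to1$ and $\kappa(\ep')=\kappa(\ep)+\ep(g+o(1))$. Since $h^{\ep'}_\kappa(q)=\frac{\ep}{\ep'}h^\ep_\kappa(\frac{\ep'}{\ep}q)$, we get from \eqref{eq:shift}
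\[
\theta=\lim\xi^{\ep'}(\kappa(\ep'))=\lim\xi^\ep(\kappa(\ep'))=\tau_g\theta .
\]
By \eqref{eq:stab}, $\theta$ is not a bulk tangent.

For a bulk tangent we thus always have $\kappa_j=\kappa_*+O(\ep_j)$. Hence $N(\theta)=1$. By \eqref{eq:shift}, $\theta$ lies on the orbit of the cone at $\kappa_*$, and the two are equal because both are normal. For the other tangents, translating $\kappa(\ep)$ as in Section~\ref{sec:pf2} gives any number of separated sequences. So every sequence is regular.

It remains to prove finiteness. Partition the set of $(k,\omega)$ with $\det(\Omega(k)-\omega)=0$ according to the multiplicity of $\omega$, and according to whether $\omega=0$. This gives finitely many bounded subanalytic sets. It suffices to show that the cone $(k_*,E,h)$ at a non-isolated point $\kappa_*$ of one of them is not a bulk tangent.

Take $\kappa_j\to\kappa_*$ in that set, with $\ep_j=|\kappa_j-\kappa_*|>0$ and $(\kappa_j-\kappa_*)/\ep_j=(w_j,s_j)\to(w,s)$. The matrix $h^{\ep_j}_{\kappa_*}(w_j)$ has the eigenvalue $s_j$ with multiplicity $\dim E$. Convergence of the resolvents gives $h(w)=s$ on all of $E$. Here $w\ne0$, since $h(0)=0$ and $|(w,s)|=1$. For type (D) this means $w\in V^\perp$. Type (KG) occurs only if $\omega_*=0$. Then $s=0$, so $Q(w)=0$, and again $w\in V^\perp$.
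\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kin}]
Suppose that the matrices of each tangent commute. Let $P_w$ be the joint spectral projections of $(B_1,\dots,B_d)$. Each joint eigenvalue $w$ satisfies $|w|\le L$ and $w''=v$. For $y\in V$,
\[
|\E^{-\I th(D)}\phi|^2(y)=\sum_w|P_w\phi(y-tw')|^2 .
\]
So the energy density of each packet is kinetic, and by \eqref{eq:et} so is $e_t$.

Conversely, suppose that all limits are kinetic, and let $(k,E,h)$ be a normal tangent. By \eqref{eq:at}, \eqref{eq:step1} and density, $|\E^{-\I th(D)}\phi|^2\dd x$ is a limiting energy density for each $\phi\in L^2(\R^d,E)$. Take $\phi\in C_c^\infty$. Then $\E^{-\I th(D)}\phi$ is supported within $O(|t|)$ of $\supp\phi$. Differentiating at $t=0$, we see that $h(D)$ does not enlarge supports. Its convolution kernel is thus supported at the origin, and $h$ is a polynomial. Being Lipschitz, it is of type (D).

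The first moments of a kinetic family are affine in $t$. Their second derivatives at $t=0$ are $\mean{\phi,\I[h(D),B_j]\phi}$. These vanish for all $\phi$, so $[h(q),B_j]=0$ for all $q$ and $j\ge1$. Hence $B_0,\dots,B_d$ commute, and this property is preserved along the orbit.
\end{proof}

\appendix
\section{Technicalities}

The Lipschitz continuity in the first lemma is classical \cite[Section~5.2]{SV}. We include the proof because we need the matrix $G$.

\begin{lemma}\label{lem:lip}
Let $\Lambda\ge0$ be of class $C^2$ and $\Omega=\sqrt\Lambda$. There is a constant $L$ such that $\Omega$ is $L$-Lipschitz and, for each $k$, there are Hermitian matrices $G(q)$, linear in $q$, with
\[
\Omega(k)G(q)+G(q)\Omega(k)=q\cdot\nabla\Lambda(k),\qquad\|G(q)\|\le L|q| .
\]
\end{lemma}

\begin{proof}
Let $\|(q\cdot\nabla)^2\Lambda\|\le C|q|^2$, and write $\Lambda_q=q\cdot\nabla\Lambda(k)$. For a unit vector $u$, Taylor's formula for the nonnegative function $\mean{u,\Lambda u}$ gives $|\mean{u,\Lambda_qu}|^2\le2C|q|^2\mean{u,\Lambda(k)u}$. Let $u_i$ be orthonormal eigenvectors of $\Omega(k)$, with eigenvalues $\omega_i$. Polarization with the vectors $(u_i+\I^lu_j)/\sqrt2$ yields
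\[
|\mean{u_i,\Lambda_qu_j}|\le2\sqrt C\,|q|\,(\omega_i+\omega_j).
\]
In this basis put $G(q)_{ij}=\mean{u_i,\Lambda_qu_j}/(\omega_i+\omega_j)$, with $0/0=0$, and let $L=2n\sqrt C$. For $\delta>0$, the same construction applied to $\Lambda+\delta$ gives the derivative of the $C^1$ function $\sqrt{\Lambda+\delta}$. This function is thus $L$-Lipschitz, and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:X}
The space $\X$ is separable, metrizable and locally compact. Each $K_R$ is compact, and each compact set lies in some $K_R$. The maps $(g,\xi)\mapsto\tau_g\xi$ and $(q,\xi)\mapsto\chi(h(q))$, for $\chi\in C_0(\R)$, are continuous.
\end{lemma}

\begin{proof}
The resolvent $r$ determines $E$ and $h$, is bounded by $1$, and is $L$-Lipschitz. So $\X$ is a subspace of $\T^d\times C(\R^d,\C^{n\times n})$. Each $\chi\in C_0(\R)$ is a uniform limit of polynomials in $(\lambda\pm\I)^{-1}$ without constant term. This gives both continuity statements. The function $\|r(0)\|$ is continuous and positive on $\X$, and $K_R=\{\|r(0)\|\ge(1+R^2)^{-1/2}\}$. It remains to show that $K_R$ is compact.

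Let $(k_j,E_j,h_j)\in K_R$, and extend $Y_j=h_j-h_j(0)$ by zero on $E_j^\perp$. Along a subsequence $k_j$ converges, $Y_j\to Y$ locally uniformly, $\dim E_j$ is constant, orthonormal eigenvectors of $h_j(0)$ converge, and their eigenvalues converge in $[-\infty,\infty]$. Let $E\ne\{0\}$ be spanned by the limit vectors with finite limit eigenvalue. Let $h(0)$ be the operator on $E$ with these eigenvectors and eigenvalues. Then $r_j(0)\to r(0)$.

By the resolvent identity, any limit point $\tilde r$ of $r_j(q)$ satisfies $\tilde r=r(0)-r(0)Y(q)\tilde r$. Its range thus lies in $E$, and $(h(0)+\Pi Y(q)\Pi-\I)\tilde r=\Pi$. Hence $r_j$ converges to the resolvent of
\begin{equation}\label{eq:compress}
h(q)=h(0)+\Pi Y(q)\Pi .
\end{equation}
The convergence is locally uniform by the Lipschitz bound, and the limit lies in $K_R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:class} and of \eqref{eq:cone}]
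Let $\xi^\ep(k^\ep,\omega^\ep)\to(k,E,h)$, and pass to a subsequence as in the preceding proof. Then \eqref{eq:compress} holds, where $Y$ is the limit of $Y_\ep(q)=(\Omega(k^\ep+\ep q)-\Omega(k^\ep))/\ep$. If $\Omega\in C^1$, then $Y(q)=q\cdot\nabla\Omega(k)$, and we have type (D).

Let now $\Omega=\sqrt\Lambda$. Put $A_\ep=\Omega(k^\ep)/\ep$, with eigenvalues $a_i^\ep\ge0$, and $S(q)=\frac12(q\cdot\nabla)^2\Lambda(k)$. Let $G_\ep$ be given by Lemma~\ref{lem:lip} at $k^\ep$. We may assume that $G_\ep\to G$, which is linear in $q$. Taylor's formula for $\Lambda$ reads
\[
(A_\ep+Y_\ep)^2=A_\ep^2+A_\ep G_\ep+G_\ep A_\ep+S+o(1),
\]
that is,
\begin{equation}\label{eq:key}
A_\ep(Y_\ep-G_\ep)+(Y_\ep-G_\ep)A_\ep=S-Y_\ep^2+o(1).
\end{equation}
For fixed $q$ the right side is bounded. In the eigenbasis of $A_\ep$ the left side has the entries $(a_i^\ep+a_j^\ep)(Y_\ep-G_\ep)_{ij}$. Therefore, in the limiting basis,
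\begin{equation}\label{eq:YG}
Y_{ij}=G_{ij}\qquad\text{whenever }a_i^\ep+a_j^\ep\to\infty .
\end{equation}

The space $E$ belongs to the indices for which $a_i^\ep-\omega^\ep/\ep$ stays bounded. As there is such an index, we may assume that $\omega^\ep/\ep\to s\in(-\infty,\infty]$. If $s=\infty$, then \eqref{eq:YG} gives $h=h(0)+\Pi G\Pi$, which is of type (D).

If $s$ is finite, then $E$ belongs to the bounded $a_i^\ep$, and \eqref{eq:YG} gives $\Pi Y\Pi^\perp=\Pi G\Pi^\perp$ with $\Pi^\perp=1-\Pi$. Let $A=h(0)+s$ on $E$, extended by zero. The operator $h+s=A+\Pi Y\Pi$ is a limit of compressions of $A_\ep+Y_\ep\ge0$, so it is nonnegative. The limit of the corresponding block of \eqref{eq:key} is
\[
\Pi\bigl(A(Y-G)+(Y-G)A\bigr)\Pi=\Pi(S-Y^2)\Pi .
\]
Since $(\Pi Y\Pi)^2=\Pi Y^2\Pi-\Pi G\Pi^\perp G\Pi$, we conclude that
\[
(h+s)^2=\Pi\bigl(A^2+AG+GA+S-G\Pi^\perp G\bigr)\Pi=:Q .
\]
This is a nonnegative polynomial in $q$ of degree at most two. If it is constant we have type (D), and otherwise type (KG). The types are exclusive, because an affine Hermitian function which is bounded below is constant.

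For a constant sequence $\kappa_*$ we have $E=\ker(\Omega(k_*)-\omega_*)$ and $h(0)=0$, and $G$ does not depend on the subsequence. Inserting the entries of $G$ in the two formulas above gives \eqref{eq:cone}. So the whole sequence converges. The limit is positively homogeneous, and hence normal.
\end{proof}

\begin{lemma}\label{lem:normal}
Each tangent is uniquely of the form $\tau_{(q,s)}\theta$ with $\theta\in\Theta$, $q\in V$ and $s\in\R$, and \eqref{eq:stab} holds. The set $\Theta$ is Borel, and $\theta,q,s,V,v$ are Borel functions on $\Tan$.
\end{lemma}

\begin{proof}
For type (D), $\tau_{(q,s)}$ adds $q\cdot B-s$ to $B_0$ and changes nothing else. The kernel of $(q,s)\mapsto q\cdot B-s$ is the set in \eqref{eq:stab}. This map takes $V\times\R$ bijectively onto the real span of $1,B_1,\dots,B_d$. Normality means that $B_0$ is orthogonal to this span, so the representation exists and is unique.

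For type (KG), $h$ determines $s$ and $Q$. Otherwise $(h+s_1)^2-(h+s_2)^2$ would be a polynomial for some $s_1\ne s_2$, and the Lipschitz function $h$ would be affine. The nonnegative quadratic polynomial $\tr Q$ attains its minimum exactly on a translate of $V^\perp$. It is constant along every line parallel to $V^\perp$. Since $0\le Q\le\tr Q$, the polynomial $Q$ is bounded, and hence constant, along these lines. This gives the representation, its uniqueness, and \eqref{eq:stab}.

The normal tangents are parametrized by $k$, $\Pi$ and the coefficients of $h$ or of $Q$. These parameters range over a Borel subset of a finite-dimensional manifold. The objects $V$ and $v$, and suitable orthonormal bases, are Borel functions of them. The map from the parameters and $(q,s)$ to $\tau_{(q,s)}\theta$ is continuous and injective. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Section~15.A]{Kec}. This proves the last statement.
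\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} N.~Anantharaman and F.~Maci\`a, Semiclassical measures for the Schr\"odinger equation on the torus, J. Eur. Math. Soc. 16 (2014), 1253--1288.

\bibitem{BM} E.~Bierstone and P.~Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{CFM1} V.~Chabu, C.~Fermanian Kammerer and F.~Maci\`a, Semiclassical analysis of dispersion phenomena, arXiv:1803.08771.

\bibitem{CFM2} V.~Chabu, C.~Fermanian Kammerer and F.~Maci\`a, Effective mass theorems with Bloch modes crossings, arXiv:2012.03549.

\bibitem{DM} L.~van den Dries and C.~Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996), 497--540.

\bibitem{FK} C.~Fermanian Kammerer, Mesures semi-classiques 2-microlocales, C. R. Acad. Sci. Paris S\'er. I 331 (2000), 515--518.

\bibitem{FF} C.~Fermanian Kammerer and V.~Fischer, Semi-classical analysis on H-type groups, arXiv:1812.00056.

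\bibitem{FG} C.~Fermanian Kammerer and P.~G\'erard, Mesures semi-classiques et croisement de modes, Bull. Soc. Math. France 130 (2002), 123--168.

\bibitem{FGL} C.~Fermanian Kammerer, P.~G\'erard and C.~Lasser, Wigner measure propagation and conical singularity for general initial data, arXiv:1203.5047.

\bibitem{Fol} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GI} V.~Georgescu and A.~Iftimovici, Localizations at infinity and essential spectrum of quantum Hamiltonians: I. General theory, arXiv:math-ph/0506051.

\bibitem{GMMP} P.~G\'erard, P.~A.~Markowich, N.~J.~Mauser and F.~Poupaud, Homogenization limits and Wigner transforms, Comm. Pure Appl. Math. 50 (1997), 323--379.

\bibitem{HLTT} L.~Harris, J.~Lukkarinen, S.~Teufel and F.~Theil, Energy transport by acoustic modes of harmonic lattices, SIAM J. Math. Anal. 40 (2008), no.~4; arXiv:math-ph/0611052.

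\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kur} K.~Kuratowski, \emph{Topology}, Vol.~I, Academic Press, 1966.

\bibitem{Mielke} A.~Mielke, Macroscopic behavior of microscopic oscillations in harmonic lattices via Wigner--Husimi transforms, Arch. Ration. Mech. Anal. 181 (2006), 401--448.

\bibitem{Nier} F.~Nier, A semi-classical picture of quantum scattering, Ann. Sci. \'Ecole Norm. Sup. (4) 29 (1996), 149--183.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
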